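\documentclass[english]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ty}{\theta}
\newcommand{\be}{\beta}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ot}{\tilde O}
\newcommand{\Pol}{\mathcal P}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\Out}{\mathcal O}
\newcommand{\hs}[1]{\|#1\|_{\mathrm{HS}}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\begin{document}

\title{A Bernstein--von Mises theorem for the long-memory parameter under FEXP-priors, for every smoothness above one half}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the posterior of the long-memory parameter $d$ of a Gaussian time series, using the exact likelihood and a FEXP-prior of dimension $k$. Kruijer and Rousseau proved asymptotic normality when the short-memory part has Sobolev-regularity $\be>1$. Their rate is minimax up to a logarithm, and they doubted that the result extends to $\be>1/2$. We prove a Bernstein--von Mises theorem in total variation for every $\be>1/2$. It holds for all $k$ from the minimax order $n^{1/(2\be)}$ to almost $n$, and for truncated as well as untruncated priors. The posterior attains the exact minimax rate $n^{-(2\be-1)/(4\be)}$, and credible intervals have the nominal asymptotic coverage. The main step is posterior concentration in supremum norm in dimensions far above $\sqrt n$.
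\end{abstract}

\section{Introduction}

The spectral density of a long-memory series is commonly written as
\[
f_o(x)=|1-e^{ix}|^{-2d_o}M_o(x),\qquad x\in[-\pi,\pi],
\]
with $|d_o|<1/2$. When the short-memory factor $M_o$ is unknown, the accuracy with which $d_o$ can be estimated depends on its smoothness. If $\log M_o$ has Sobolev-regularity $\be>1/2$, the minimax rate is $n^{-(2\be-1)/(4\be)}$. It is attained by log-periodogram regression on $k\asymp n^{1/(2\be)}$ cosines; see \citet{ims} and \citet{ms}.

On the Bayesian side, \citet{rcl} obtained consistency for $d$ and rates for the spectral density. The closest work to ours is \citet{kr} (KR hereafter). They take $k\asymp(n/\log n)^{1/(2\be)}$ and a prior for the cosine coefficients supported by a Sobolev ball. For $\be>1$ they show that the posterior of $d$ is asymptotically normal and concentrates at rate $(n/\log n)^{-(2\be-1)/(4\be)}$. In their section 2.3 they express the belief that $\be>1$ cannot be weakened to $\be>1/2$ in their setup. We are not aware of a later extension.

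The difficulty is that $\be\le1$ forces $k\gtrsim\sqrt n$. An $L_2$-rate $\sqrt{k/n}$ for the log-spectral density then bounds its supremum norm only by $k/\sqrt n$, so the likelihood cannot be expanded. Lower limits on the smoothness also appear in work on supremum norm contraction, such as \citet{cas14} and \citet{yrr}. We show that for the present problem the restriction can be removed.

\subsection{Asymptotic framework}

Integrals without a differential are over the circle, with respect to $dx/2\pi$, and $|J|$ is the corresponding measure of a set. We normalize spectral densities so that the covariance matrix of $X=(X_1,\dots,X_n)$ is $T_n(f)=(\int e^{i(l-j)x}f)_{j,l}$. Up to a constant, the log-likelihood is
\[
l_n(f)=-\tfrac12\log\det T_n(f)-\tfrac12X^tT_n^{-1}(f)X .
\]
Put
\[
\lambda(x)=-2\log|1-e^{ix}|=\sum_{j\ge1}\frac2j\cos jx,\qquad h_\ty(x)=\sum_{j\ge0}\ty_j\cos jx,\qquad f_{d,\ty}=e^{d\lambda+h_\ty}.
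\]
The FEXP-model of order $k$ consists of the $f_{d,\ty}$ with $\ty\in\R^{k+1}$. The data are centred Gaussian, with law $P_o$ and spectral density $f_o=f_{d_o,\ty_o}$, where
\[
\ty_o\in\Theta(\be,L_o)=\Big\{\ty:\sum_{j\ge0}(1+j)^{2\be}\ty_j^2\le L_o\Big\},\qquad \be>1/2 .
\]

\subsection{Summary of the results}

Theorem \ref{bvm} states that the posterior of $d$ is close in total variation to a normal law with variance about $k/n$. It improves Theorem 2.1 of KR in three ways.
\begin{itemize}
\item It holds for every $\be>1/2$, in particular for their prior with the uniform density on a Sobolev ball. For $\be<1/2$ the coefficients of $\lambda$ lie in a Sobolev ball of order $\be$, so $d$ is not even identifiable.
\item It allows $k\asymp n^{1/(2\be)}$, which gives the minimax rate with no logarithm. It also allows any larger $k$, as long as $n/k$ dominates every power of $\log n$.
\item The prior need not be truncated. Independent standard normal coefficients are covered for every $\be>1/2$.
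\end{itemize}
These results rest on Theorem \ref{sup}, which gives concentration in supremum norm.

We use no tests. Instead we compare a log-spectral density that is too large on $\nu$ arcs of length $\pi/k$ with one from which these excursions have been removed. The removal changes only $O(\nu\log n)$ coordinates, and it increases the likelihood by much more than their entropy. This is a Peierls-type argument. Comparing slices of the parameter space with a neighbourhood of the truth is also the method of \citet{hrs}. The final step, a shift along the least favourable direction, is as in KR and \citet{cas12}.

\subsection{Overview of the paper}

Section \ref{sec2} contains the assumptions, examples and main results. In section \ref{sec3} we decompose the posterior and state a local expansion and a global comparison for the likelihood. The two theorems are deduced in sections \ref{sec4} and \ref{sec5}, and section \ref{sec6} lists what remains open. The appendices prove the lemmas.

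\subsection{Notation}

Throughout, $N=n/k$, $\delta_n=(k\log n/n)^{1/2}$ and $r_k=\sum_{j>k}j^{-2}$. We write $\ty_*=(\ty_{o,0},\dots,\ty_{o,k})$ and $\eta=(0,2,\frac22,\dots,\frac2k)$.

We write $a\preceq b$, or $a=\Ot(b)$, when $|a|\le C(\log n)^Cb$. The constants $c,C$ depend only on the constants in the assumptions. A quantity is \emph{negligible} if it is $o(n^{-p})$ for every $p$. The space of complex polynomials in $z=e^{ix}$ of degree less than $m$ is $\Pol_m$, and $\|q\|_f^2=\int|q|^2f$. The letter $t$ as an exponent of a vector denotes transposition.

The $2k$ arcs $[j\pi/k,(j+1)\pi/k]$ are called \emph{cells} and denoted by $I,I'$. The distance $\dist(I,I')$ is counted in cells. With $\Var_I$ denoting total variation on $I$, set
\[
\|b\|_I=\sup_I|b|+\Var_Ib,\qquad \|b\|_{(\infty)}=\max_I\|b\|_I,\qquad \|b\|_{(1)}=\sum_I\|b\|_I .
\]
The norm $\|\cdot\|_I$ is submultiplicative. If $b$ is continuous, $b1_I$ is an integral of indicators of sub-arcs of $I$ against a measure of total variation at most $\|b\|_I$. Hence bounds for linear expressions in $b$ need only be checked on such indicators.

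\section{Main results}\label{sec2}

\subsection{Assumptions on the prior and the true spectral density}

As in KR, $d$ and $\ty$ are independent under the prior, and $d$ is supported by $[-\frac12+t,\frac12-t]$ for some $t>0$. Its density $\pi_d$ is continuous and positive on this interval, and $|d_o|\le\frac12-2t$.

The dimension $k=k_n$ is deterministic. We assume that there are a constant $p$ and a sequence $\gamma=\gamma_n$ with
\begin{equation}\label{K}
k\ge n^{1/(2\be)}(\log n)^{-p},\qquad \gamma\le(k\wedge N)^{1/8},\qquad \gamma/(\log n)^q\to\infty\ \text{ for every }q .
\end{equation}
The density $\pi$ of $\ty$ satisfies three conditions for large $n$. The first one concerns prior mass.
\begin{itemize}
\item[\textbf{(P1)}] For some $c_0\ge1$, we have $\pi(\ty)\ge e^{-c_0k\log n}$ when $\|\ty-\ty_*\|\le n^{-3}$, and $\Pi(\|\ty\|>n^{c_0})\le e^{-n}$.
\end{itemize}
Let $l_0$ be the constant in \eqref{l2} below, which depends only on $c_0$, and put
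\[
\mathcal N_n=\big\{\ty_*+\vartheta+s\eta:\ |s|\vee\|h_\vartheta\|_\infty\le\gamma^2N^{-1/2},\ \|\vartheta\|\le l_0\delta_n\big\}.
\]
The second condition says that the prior does not strongly reward excursions of the log-spectral density. The third says that it is flat in the direction $\eta$.
\begin{itemize}
\item[\textbf{(P2)}] The density is positive on $\mathcal N_n$. For $\ty'\in\mathcal N_n$, $\ty\in\R^{k+1}$ and $|s|\le1$,
\[
\log\frac{\pi(\ty)}{\pi(\ty')}\le\gamma+\sqrt N\Big(|s|+k\int\big(|h_{\ty-\ty'-s\eta}|\wedge1\big)\Big).
\]
\item[\textbf{(P3)}] Uniformly over $\ty,\ty+s\eta\in\mathcal N_n$,
\[
|\log\pi(\ty+s\eta)-\log\pi(\ty)|\le o(1)\,(1+\sqrt N|s|).
\]
\end{itemize}
The true parameter may depend on $n$, so all results are uniform when these conditions are.

\subsection{Examples of priors}

\begin{lem}\label{examples}
The following priors satisfy (P1)--(P3), uniformly over $\ty_o\in\Theta(\be,L_o)$.
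\begin{itemize}
\item[(a)] \emph{Prior A of KR, for any $\be>1/2$.} Here $k=\lfloor k_A(n/\log n)^{1/(2\be)}\rfloor$, and the support is $\Theta(\be-\frac12,L)\cap\R^{k+1}$. We have $\pi(\ty_*)\ge e^{-c'k\log k}$, and $L$ is large in terms of $L_o,k_A,c'$. For points of the support with $\|\ty-\ty'\|\le L(n/\log n)^{-(2\be-1)/(4\be)}$,
\[
\log\pi(\ty)-\log\pi(\ty')=\mathsf h_k^t(\ty-\ty')+o(1),\qquad\text{where }\|\mathsf h_k\|=o(\sqrt N).
\]
\item[(b)] \emph{Independent coefficients, for any $k$ allowed by \eqref{K}.} Their common density is uniform on $[-B,B]$ with $B^2>L_o$. Alternatively it is positive, $C^2$, maximal at $0$, and $O(e^{-|y|^c})$ for some $c>0$.
\item[(c)] \emph{Gaussian priors} $\pi(\ty)\propto\exp\{-a\ty_0^2-a\sum_{j=1}^kj^\alpha\ty_j^2\}$ with $a>0$ and $0<\alpha<2\be$, when $k$ is within logarithmic factors of $n^{1/(2\be)}$.
\item[(d)] \emph{Independent centred Laplace coefficients} of fixed scale, for the same $k$, when $\be>3/4$.
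\end{itemize}
\end{lem}

The proof is in appendix \ref{appD}. KR state their condition on $\mathsf h_k$ with the bound $N^{1-\rho_0}$, but their appendix C uses $|\mathsf h_k^t\eta|=O(N^{1/2-\epsilon})$. A restriction of this order is needed, since a linear tilt of size $\sqrt N$ along $\eta$ moves the posterior by about one standard deviation.

\subsection{Convergence rates and BVM-results}

\begin{thm}\label{bvm}
Let $\be>1/2$, and assume \eqref{K} and (P1)--(P3). Then
\[
\sup_D\Big|\Pi(d\in D|X)-\mathcal N\Big(\hat d_n,\frac1{nr_k}\Big)(D)\Big|\overset{P_o}{\to}0,
\]
where the supremum is over Borel sets,
\[
\hat d_n=d_o+b_n+\frac{Z_n}{\sqrt{nr_k}},\qquad b_n=\frac1{2r_k}\sum_{j>k}\frac{\ty_{o,j}}j,
\]
and $Z_n$ converges in distribution to $\mathcal N(0,1)$.
\end{thm}

The numerical constant in the variance differs from the one displayed in KR. Ours reduces at $k=0$ to the familiar $6/(\pi^2n)$. By the Cauchy--Schwarz inequality and $r_k\sim1/k$,
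\begin{equation}\label{bias}
nr_kb_n^2\le Cnk^{-2\be}\sum_{j>k}j^{2\be}\ty_{o,j}^2 .
\end{equation}
This gives the following corollary.

\begin{cor}
Let $\be>1/2$ and $k\asymp n^{1/(2\be)}$, and take a prior from Lemma \ref{examples}(b)--(d). Then for every $K_n\to\infty$,
\[
\sup_{|d_o|\le1/2-2t,\ \ty_o\in\Theta(\be,L_o)}E_o\,\Pi\big(|d-d_o|>K_nn^{-\frac{2\be-1}{4\be}}\,\big|\,X\big)\to0 .
\]
For each fixed $f_o$, credible intervals defined by posterior quantiles have their nominal asymptotic coverage. If instead $kn^{-1/(2\be)}\to\infty$, with $k$ allowed by Lemma \ref{examples}, the coverage is uniform over the class.
\end{cor}

\begin{thm}\label{sup}
Under the assumptions of Theorem \ref{bvm}, there is a constant $C$ such that
\[
\Pi\Big(|d-d_o|+\|h_\ty-h_{\ty_o}\|_\infty>\gamma(\log n)^C\sqrt{k/n}\ \Big|\,X\Big)\overset{P_o}{\to}0 .
\]
\end{thm}

\section{Decomposing the posterior for $d$}\label{sec3}

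\subsection{Preliminaries}

Let $\tau=\gamma N^{-1/2}$, $f_*=f_{d_o,\ty_*}$ and $\Delta=\log(f_o/f_*)$. By \eqref{K},
\begin{equation}\label{Delta}
\|\Delta\|_\infty\preceq N^{-1/2},\qquad n\|\Delta\|_2^2\preceq1 .
\end{equation}
To work with bounded functions, put $\epsilon_n=e^{-\log^2n}$, $\lambda^\circ(x)=\lambda(|x|\vee\epsilon_n)$ and $H=\lambda^\circ-h_\eta$. We represent $(d,\ty)$ by
\begin{equation}\label{coord}
u=s\lambda^\circ+h_{\ty-\ty_*}=sH+h_\vartheta,\qquad s=d-d_o,\quad\vartheta=\ty-\ty_*+s\eta .
\end{equation}
These functions span a space $V$ of dimension $k+2$. Let $\Pi_k$ denote the $k$th Fourier partial sum, and $\Pi_V$ the orthogonal projection onto $V$.

Summation by parts gives $|\lambda-h_\eta|\le C/(k|x|)$. Also $\|h_\eta\|_\infty+\|h_\eta'\|_1\le C\log k$. Hence
\[
\|H\|_\infty+\|H\|_{(1)}+k\|H\|_1\preceq1 .
\]
Moreover $\Pi_kH$ and $\int H^2-2r_k$ are negligible. With $H^\perp=H-\Pi_kH$, on even functions we have $\Pi_Vv=\Pi_kv+H^\perp\langle H^\perp,v\rangle/\|H^\perp\|_2^2$. Together with Bernstein's inequality, this gives, for $u\in V$ and bounded even $v$,
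\begin{equation}\label{Vnorms}
\begin{gathered}
|s|+\|h_\vartheta\|_\infty+\|u\|_{(\infty)}\preceq\|u\|_\infty\preceq\sqrt k\|u\|_2,\qquad\|u\|_{(1)}\preceq k\|u\|_1,\\
\|\Pi_Vv\|_\infty\preceq\|v\|_\infty,\qquad\|v-\Pi_Vv\|_1\preceq\|v-\Pi_kv\|_1 .
\end{gathered}
\end{equation}
For any bounded real $u$ define
\[
L_m(u)=\log\det T_m(f_*e^u),\qquad Q(u)=X^tT_n^{-1}(f_*e^u)X,\qquad F=L_n+Q .
\]
The next lemma shows that the truncation of $\lambda$ is harmless.

\begin{lem}\label{short}
Let $f=f_{d,\ty}$ with $|d|\le\frac12-t$ and $\|\ty\|\le n^{c_0}$. For $q\in\Pol_{n+1}$ and $w\in\mathbb C$,
\begin{equation}\label{nik}
\sup|q|^2e^{h_\ty}\le n^C\|q\|_f^2,\qquad\|q\|_f\le n^C\|(z-w)q\|_f .
\end{equation}
Moreover $(1-\epsilon)T_n(f)\le T_n(f_*e^u)\le(1+\epsilon)T_n(f)$ with $\epsilon$ negligible.
\end{lem}

\begin{proof}
Take an arc $J$ of length $n^{-C}$ around a point $x$, on which $h_\ty$ varies by at most $1$. In the variable $y=\tan((\cdot-x)/2)$, the function $|q|^2(1+y^2)^n$ is a polynomial of degree at most $2n$. By Markov's inequality, $|q|^2\ge c|q(x)|^2$ on a sub-arc $J'$ with $|J'|\ge cn^{-2}|J|$. Since $\int_{J'}e^{d\lambda}\ge c|J'|^2$, the first bound follows.

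Consequently $\int_J|q|^2e^{h_\ty+d'\lambda}\le n^C|J|^{2t}\|q\|_f^2$ for every arc $J$ and $|d'|\le\frac12-t$. Taking $J=\{|z-w|\le n^{-C'}\}$ with $C'$ large gives the second bound. The functions $f$ and $f_*e^u$ differ only on $[-\epsilon_n,\epsilon_n]$, where both are at most $e^{h_\ty+(d\vee d_o)\lambda}$. This gives the last claim.
\end{proof}

Define $\Lambda=\log^7n$, $R=\log(\Lambda+2)$ and $a_I=\sup_I|u\vee(-1)|$.

\begin{lem}\label{cells}
Let $u=s\lambda^\circ+h\in V$ with $|s|\le2$ and $\|h\|_\infty\le n^C$. For every cell and every $1\le c\le\Lambda$,
\begin{gather*}
|s|1_{\{0\in I\}}+\|u\|_I\preceq k\int_I|u|+n^{-5},\\
\|u\vee(-c)\|_I\preceq a_I+n^{-5},\qquad\|e^{-(u\vee(-R))}-1\|_I\preceq(a_I\wedge1)+n^{-5}.
\end{gather*}
\end{lem}

\begin{proof}
By Taylor expansion, $u=g+e$ on $I$ with $\|e\|_I\le n^{-10}$. If $0\notin I$, then $g$ is an algebraic polynomial of degree $r\le C\log n$. If $0\in I$, it is such a polynomial plus $-2s\log(|x|\vee\epsilon_n)$.

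In the second case, integrate against the Legendre polynomial $P_{r+1}$. It is bounded by $1$, and $|\int_0^1P_{r+1}(2y-1)\log y\,dy|=1/((r+1)(r+2))$. This gives the bound on $|s|$. Markov's inequality for the polynomial part then gives the bound on $\|u\|_I$.

The other two bounds follow if $a_I<1$. Suppose $a_I\ge1$. The function $g$ has $O(\log n)$ intervals of monotonicity, so
\[
\int_I|u'|1_{\{u>-c\}}\,dx\le\int_I|g'|1_{\{g>-c-1\}}\,dx+n^{-10}\preceq a_I .
\]
The same argument with the factor $e^{-u}$ and $c=R$ gives the last bound, because $e^R\preceq1$.
\end{proof}

\subsection{A local expansion of the likelihood}

We write $F'(u)[b]$ for the derivative of $F$ at $u$ in the direction $b$. The following lemma is proved in appendix \ref{appA}.

\begin{lem}\label{local}
With probability tending to one, $Q(0)\le2n$ and $|F'(0)[b]|\le\sqrt{nk\log n}\,\|b\|_2$ for all $b\in V$. Moreover, uniformly over $u,b\in V$ with $\|u\|_\infty\preceq\tau$,
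\begin{equation}\label{lan}
F'(u)[b]=F'(0)[b]+n\int ub+\Ot(\gamma^2\|b\|_{(1)}).
\end{equation}
The variable $Z_n=-(F'(0)[H]+2nr_kb_n)/(2\sqrt{nr_k})$ converges in distribution to $\mathcal N(0,1)$.
\end{lem}

Integrating \eqref{lan} along $[0,u]$ and using \eqref{Vnorms} gives $F(u)-F(0)\ge\frac n2\|u\|_2^2-2\sqrt{nk\log n}\,\|u\|_2$. So there is a constant $l_0=l_0(c_0)$ such that
\begin{equation}\label{l2}
\|u\|_\infty\preceq\tau,\quad F(u)\le F(0)+(2c_0+13)k\log n\quad\Longrightarrow\quad\|\vartheta\|\le(l_0-1)\delta_n .
\end{equation}

If two densities have a log-ratio bounded by $\epsilon\le1$, their Toeplitz matrices agree up to factors $e^{\pm\epsilon}$. Therefore $|l_n(f_o)-l_n(f_*)|=o(n)$. Also $|l_n(f_{d,\ty})-l_n(f_*)|\le1$ when $|d-d_o|\vee\|\ty-\ty_*\|\le n^{-3}$. By (P1),
\[
\int e^{l_n-l_n(f_*)}d\Pi\ge e^{-(c_0+5)k\log n}.
\]
In addition, $E_o\int_{\|\ty\|>n^{c_0}}e^{l_n-l_n(f_o)}d\Pi\le e^{-n}$. Hence the posterior mass of
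\[
\Omega=\big\{(d,\ty):|d|\le\tfrac12-t,\ \|\ty\|\le n^{c_0},\ l_n(f_{d,\ty})\ge l_n(f_*)-(c_0+6)k\log n\big\}
\]
tends to one in probability.

On $\Omega$ we have $X^tT_n^{-1}(f_{d,\ty})X\le n^{c_0+2}$, because $\log\det T_n(f_{d,\ty})\ge n\int\log f_{d,\ty}=n\ty_0$. By Lemma \ref{short}, $l_n(f_{d,\ty})+F(u)/2$ is thus negligible on $\Omega$. It is also negligible on $\{\|u\|_\infty\preceq\tau\}$.

\subsection{Removing excursions of the log-spectral density}

On $\Omega$ the function $u$ may still be polynomially large, and $e^u$ exponentially large or small. We first show that the covariance matrix cannot be too singular.

\begin{lem}\label{eigen}
With probability tending to one, $T_n(f_{d,\ty})\ge e^{-\Lambda/2}I_n$ for all $(d,\ty)\in\Omega$.
\end{lem}

Given $u\in V$, let $S$ be the union of the cells on which $\sup_I|u|>\tau$, and let $\nu$ be their number. Define
\[
v=u1_{S^c},\qquad\tilde u=\Pi_Vv,\qquad\A=\sum_{I\subset S}a_I,\qquad\A_j=\sum_{I\subset S}(a_I\wedge1)^j\quad(j=1,2).
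\]
Then $\|\tilde u\|_\infty\preceq\tau$ by \eqref{Vnorms}, and
\begin{equation}\label{Aineq}
N\A_2\ge\gamma\sqrt N\A_1\ge\gamma^2\nu .
\end{equation}

\begin{lem}\label{compare}
With probability tending to one, for all $(d,\ty)\in\Omega$ with $\nu\ge1$,
\begin{gather}
|d-d_o|+k\|v-\tilde u\|_1\preceq\A_1,\label{close}\\
F(u)-F(\tilde u)\succeq N\A_2.\label{gain}
\end{gather}
\end{lem}

Lemmas \ref{eigen} and \ref{compare} are proved in appendices \ref{appB} and \ref{appC}. In section \ref{sec5} we use them to show that
\begin{equation}\label{supu}
\Pi(\|u\|_\infty>\tau|X)\overset{P_o}{\to}0 .
\end{equation}

\section{Proof of Theorem \ref{bvm}}\label{sec4}

By \eqref{supu}, \eqref{Vnorms} and \eqref{l2}, the posterior concentrates on the product set
\[
\{|s|\le\tau_1\}\times\{\vartheta:\|h_\vartheta\|_\infty\le\tau_1,\ \|\vartheta\|\le l_0\delta_n\},\qquad\tau_1=\tau(\log n)^C .
\]
It suffices to consider the posterior conditioned on this set. On it, $\ty=\ty_*+\vartheta-s\eta$ lies in $\mathcal N_n$ and $\|u\|_\infty\preceq\tau$. The map $(d,\ty)\mapsto(s,\vartheta)$ preserves Lebesgue measure.

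Apply \eqref{lan} with $b=H$. Since $\int uH-2r_ks$ is negligible,
\[
F(sH+h_\vartheta)-F(h_\vartheta)=sF'(0)[H]+nr_ks^2+\Ot(\gamma^2\tau).
\]
The remainder tends to zero, because $\gamma^2\tau\le N^{-1/8}$.

Put $\hat s=-F'(0)[H]/(2nr_k)=\hat d_n-d_o$. By \eqref{bias} and Lemma \ref{local}, $\sqrt N(\tau_1-|\hat s|)\to\infty$ in probability. Compare the prior density at $(s,\vartheta)$ with its value at $(\hat s,\vartheta)$, using (P3) and the continuity of $\pi_d$. The conditioned posterior density is then proportional to
\[
g(\vartheta)\exp\Big\{-\frac{nr_k}2(s-\hat s)^2+o(1)\big(1+\sqrt N|s-\hat s|\big)\Big\}
\]
for some function $g$, with $o(1)$ uniform. Integrate over $\vartheta$ and substitute $y=\sqrt{nr_k}(s-\hat s)$. Since $nr_k\sim N$, dominated convergence shows that the density of $y$ tends to the standard normal density in $L_1$. \qed

\section{Proof of Theorem \ref{sup}}\label{sec5}

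By \eqref{Vnorms} and \eqref{Delta} it suffices to prove \eqref{supu}. We work on the events of Lemmas \ref{local} and \ref{compare}. Let $\mathsf m$ be the posterior density on $V$. Fix a union $S$ of $\nu\ge1$ cells, and let $\Omega_S$ be the part of $\Omega$ that produces this set.

Take $u\in\Omega_S$, with parameters $(d,\ty)$. Take $u'\in V$, with parameters $(d',\ty')$, such that $\|u'-\tilde u\|_2\le2n^{-6}$. Then $|F(u')-F(\tilde u)|\le1$. By \eqref{gain} and \eqref{l2}, we have $\ty'\in\mathcal N_n$.

With $s=d'-d$ we have $h_{\ty-\ty'-s\eta}=u-u'+sH$. So \eqref{close} gives
\[
|s|+k\int\big(|h_{\ty-\ty'-s\eta}|\wedge1\big)\preceq\A_1 .
\]
By (P2) and \eqref{Aineq}, the logarithm of the prior ratio is at most $\Ot(N\A_2/\gamma)$. Combining this with \eqref{gain}, we obtain
\begin{equation}\label{ratio}
\mathsf m(u)\le\exp\{-\gamma^2\nu(\log n)^{-C}\}\,\mathsf m(u').
\end{equation}

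Let $V_S$ be the image under $\Pi_V$ of the span of $\lambda^\circ1_S$ and the functions $x^j1_I$ with $I\subset S$ and $j\le C\log n$. It depends only on $S$, and $\dim V_S\le C\nu\log n$. We have $u-\tilde u=\Pi_V(u1_S)$. Taylor expansion of $h_{\ty-\ty_*}$ on each cell shows that this function is within $n^{-10}$ of $V_S$ in $L_2$. The affine space $u+V_S$ therefore contains a ball of radius $n^{-6}$ on which \eqref{ratio} holds.

Since $\Omega$ has diameter at most $n^C$, in every coset of $V_S$ we obtain
\[
\int_{\Omega_S\cap\text{coset}}\mathsf m\le n^{C\dim V_S}\exp\{-\gamma^2\nu(\log n)^{-C}\}\int_{\text{coset}}\mathsf m ,
\]
with Lebesgue measure on the coset. Integrate over the cosets. There are at most $(2k)^\nu$ choices of $S$, so
\[
\Pi(\Omega\cap\{\|u\|_\infty>\tau\}|X)\le\sum_{\nu\ge1}\exp\big\{C\nu\log^2n-\gamma^2\nu(\log n)^{-C}\big\}\to0. \qquad\qed
\]

\section{Conclusion}\label{sec6}

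The Bernstein--von Mises property for $d$ holds under FEXP-priors over the whole range $\be>1/2$, at the exact minimax rate. Some questions are not settled here. We do not treat the dimensions $k=o(n)$ for which $n/k$ is only polylogarithmic. We do not know whether the theorem holds for Laplace coefficients when $\be\le3/4$. Finally, as in KR, the choice of $k$ uses the value of $\be$, and we have not addressed adaptation.

\begin{thebibliography}{99}
\bibitem[Badkov, 2009]{badkov} Badkov, V.~M. (2009). Pointwise estimates of polynomials orthogonal on a circle with respect to a weight not belonging to the spaces $L^r$ ($r>1$). \emph{Trudy Inst. Mat. Mekh. UrO RAN}, 15(1):66--78.
\bibitem[Castillo, 2012]{cas12} Castillo, I. (2012). A semiparametric Bernstein--von Mises theorem for Gaussian process priors. \emph{Probab. Theory Related Fields}, 152:53--99.
\bibitem[Castillo, 2014]{cas14} Castillo, I. (2014). On Bayesian supremum norm contraction rates. \emph{Ann. Statist.}, 42:2058--2091.
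\bibitem[Hoffmann et~al., 2015]{hrs} Hoffmann, M., Rousseau, J., and Schmidt-Hieber, J. (2015). On adaptive posterior concentration rates. \emph{Ann. Statist.}, 43:2259--2295.
\bibitem[Hosking, 1981]{hosking} Hosking, J.~R.~M. (1981). Fractional differencing. \emph{Biometrika}, 68:165--176.
\bibitem[Ingham, 1934]{ingham} Ingham, A.~E. (1934). A note on Fourier transforms. \emph{J. London Math. Soc.}, 9:29--32.
\bibitem[Iouditsky et~al., 2001]{ims} Iouditsky, A., Moulines, E., and Soulier, P. (2001). Adaptive estimation of the fractional differencing coefficient. \emph{Bernoulli}, 7:699--731.
\bibitem[Kruijer and Rousseau, 2012]{kr} Kruijer, W. and Rousseau, J. (2012). Bayesian semi-parametric estimation of the long-memory parameter under FEXP-priors. arXiv:1202.4863.
\bibitem[Moulines and Soulier, 2003]{ms} Moulines, E. and Soulier, P. (2003). Semiparametric spectral estimation for fractional processes. In \emph{Theory and Applications of Long-Range Dependence}, pages 251--301. Birkh\"auser.
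\bibitem[Rousseau et~al., 2012]{rcl} Rousseau, J., Chopin, N., and Liseo, B. (2012). Bayesian nonparametric estimation of the spectral density of a long or intermediate memory Gaussian process. \emph{Ann. Statist.}, 40:964--995.
\bibitem[Szeg\H{o}, 1975]{szego} Szeg\H{o}, G. (1975). \emph{Orthogonal Polynomials}, 4th edition. American Mathematical Society.
\bibitem[Yoo et~al., 2017]{yrr} Yoo, W.~W., Rivoirard, V., and Rousseau, J. (2017). Adaptive supremum norm posterior contraction: wavelet spike-and-slab and anisotropic Besov spaces. arXiv:1708.01909.
\end{thebibliography}

\appendix

\section{Proof of Lemma \ref{local}}\label{appA}

We use the following classical facts \citep[chapter XI]{szego}. The prediction variance
\[
\sigma_j^2(f)=\min\{\|q\|_f^2:q\in\Pol_{j+1},\ q(0)=1\}
\]
equals $\det T_{j+1}(f)/\det T_j(f)$. The minimizer has no zeros in the closed unit disc. The excess
\[
E_j(f)=\log\sigma_j^2(f)-\int\log f
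\]
decreases to zero. If $\phi$ is the minimizer rescaled so that $\|\phi\|_f=1$ and $\phi(0)>0$, then
\begin{equation}\label{excess}
E_j(f)=\int(y-1-\log y),\qquad y=|\phi|^2f .
\end{equation}

\subsection{Projections}

Let $\omega_m(x)=1+(m|x|)^{-1/2+t}$. Note that
\begin{equation}\label{omega}
m\omega_m^2\le4m+\text{a nonnegative function with integral }O(1).
\end{equation}
The next lemma is of a classical type; compare \citet{badkov}. We include a proof to obtain uniform constants.

\begin{lem}\label{kernel}
Let $f$ be $e^{d_o\lambda}$ or $f_*$. The kernel $K$ of the orthogonal projection $P$ of $L_2$ onto $\sqrt f\,\Pol_m$ satisfies
\[
|K(x,y)|\le C\omega_m(x)\omega_m(y)\,(m\wedge|x-y|^{-1}).
\]
\end{lem}

\begin{proof}
It suffices to show that the orthonormal polynomials satisfy $|\phi_j|\sqrt f\le C\omega_{j+1}$. Summing over $j<m$ then gives the bound with $m$, and the Christoffel--Darboux formula gives the bound with $|x-y|^{-1}$.

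First let $f=w=e^{d\lambda}$ with $d=d_o$. By \citet[Theorem 1]{hosking}, the partial autocorrelations are $d/(j-d)$, and the minimizer defining $\sigma_j^2(w)$ is
\[
\frac{[\xi^j]\,(1-\xi z)^d(1-\xi)^{d-1}}{[\xi^j]\,(1-\xi)^{d-1}},
\]
where $[\xi^j]$ extracts a Taylor coefficient. The denominator is of order $j^{-d}$, and $\sigma_j^2\asymp1$.

For the numerator apply Cauchy's formula. The contour is the boundary of $\{|\xi|\le2\}$ with the $(2j)^{-1}$-neighbourhoods of the rays $[1,\infty)$ and $\bar z[1,\infty)$ removed. The outer circle contributes $O(2^{-j})$. Put $\rho=|x|+1/j$ and $y=||\xi|-1|$. Along either ray $|\xi|^{-j}\le Ce^{-jy/2}$. The distance from $\xi$ to the endpoint of that ray is of order $y+1/j$, and its distance to the other endpoint lies between $c\rho$ and $C\rho(1+jy)$. The two rays thus contribute $O(j^{-d}\rho^d+j^{-1-d}\rho^{d-1})=O(j^{-d}\rho^d)$. Hence $|\phi_j|\le C\rho^d$, as required.

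For $f_*=we^h$ we use Korous's argument \citep[section 7.1]{szego}. The function $h=h_{\ty_*}$ is bounded and H\"older, with exponent $\alpha=(\be-\frac12)\wedge\frac12$ and bounded constant. Let $\Psi=\phi_j\sqrt w$, where $\phi_j$ is now orthonormal for $f_*$. Let $K^w$ be the kernel for $w$ with $m=j$. Since $e^h\Psi$ is orthogonal to $\sqrt w\,\Pol_j$,
\[
\Psi(x)=O(\omega_j(x))+\int K^w(x,y)\big(1-e^{h(y)-h(x)}\big)\Psi(y)\frac{dy}{2\pi}.
\]
Put $\mu=\sup|\Psi|/\omega_j<\infty$. Split the integral at $|x-y|=\epsilon$, and use $\|\Psi\|_2\le C$ on the outer part. This gives $\mu\le C\epsilon^\alpha\mu+C/\epsilon$, so $\mu\le C$.
\end{proof}

From now on $n/10\le m\le n$ and $P^\perp=1-P$. We identify functions with multiplication operators, and put $\Gamma_b=bP-Pb$, so that $\Gamma_bP=P^\perp bP$. The kernel of $\Gamma_b$ is $(b(x)-b(y))K(x,y)$. Since $\int_{|x|\le1/m}K(x,x)\le C$,
\begin{equation}\label{HS}
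\hs{\Gamma_b}^2\le C\|b\|_\infty^2+C\iint|b(x)-b(y)|^2\,(m\wedge|x-y|^{-1})^2 .
\end{equation}
This is $O(\log n)$ for indicators of arcs. It is $O(1)$ for $b=h_{\ty_*}$ and $b=e^\Delta$, because the double integral is bounded by the squared Sobolev norm of order $1/2$.

\begin{lem}\label{trace}
The map $L_m$ is convex. For $f=f_*$ and bounded real $b$,
\[
\Big|\tr(PbP)-m\int b\Big|\preceq\|b\|_\infty+\hs{\Gamma_b}.
\]
\end{lem}

\begin{proof}
Let $\varphi(y)=\log\det T_m(fe^{yb})-m\int\log(fe^{yb})\ge0$, and let $P_y$ be the projection for $fe^{yb}$. Differentiation gives $\varphi'(0)=\tr(PbP)-m\int b$ and $\varphi''(y)=\hs{P_y^\perp bP_y}^2$. This holds at any base density, which proves convexity.

The last norm is the Hilbert--Schmidt norm of $q\mapsto bq$ from $\Pol_m$ to $L_2(fe^{yb})/\Pol_m$. So it is at most $e^{|y|\|b\|_\infty}\hs{\Gamma_b}$. For $\|b\|_\infty\le C$, Taylor's formula and $\varphi(\pm1)\ge0$ yield
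\[
|\varphi'(0)|\le\varphi(0)+C\hs{\Gamma_b}^2,\qquad\varphi(1)\le2\varphi(0)+C\hs{\Gamma_b}^2 .
\]
For $f=e^{d_o\lambda}$, the partial autocorrelations give $E_j\le C/(j+1)$, so $\varphi(0)\le C\log n$. The second inequality with $b=h_{\ty_*}$ transfers this bound to $f_*$. Now apply the first inequality to $f_*$ and $b/(\|b\|_\infty+\hs{\Gamma_b})$.
\end{proof}

We now take $f=f_*$. For an operator $A$ let $A_{II'}=1_IA1_{I'}$. Let $\|A\|_\sharp$ be the largest row or column sum of the operator norms of these blocks, and let $\|A\|_\flat=\sum_{I,I'}\hs{A_{II'}}$. Then $\|\cdot\|_\sharp$ is submultiplicative, and $\|AB\|_\flat\le\|A\|_\flat\|B\|_\sharp$.

By Lemma \ref{kernel}, $\hs{P_{II'}}\le C/\dist(I,I')$ for non-adjacent cells. For an arc $J\subset I'$, write $\Gamma_J=\Gamma_{1_J}$. Only the row and the column of $I'$ contain nonzero blocks of $\Gamma_J$. With \eqref{HS} we obtain, for continuous $b$,
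\begin{equation}\label{blocks}
\begin{gathered}
\|P\|_\sharp\preceq1,\qquad\hs{1_I\Gamma_J}\preceq(1+\dist(I,I'))^{-1},\\
\|\Gamma_b\|_\flat\preceq\|b\|_{(1)},\qquad\max_{I,I'}\hs{(\Gamma_b)_{II'}}\preceq\|b\|_{(\infty)}.
\end{gathered}
\end{equation}

\subsection{The data}

Take $m=n$. The map $Ua=\sqrt{f_*}\sum_{j<n}(T_n^{-1/2}(f_*)a)_jz^j$ is an isometry from $\mathbb C^n$ onto the range of $P$. It satisfies $U^*bU=T_n^{-1/2}(f_*)T_n(f_*b)T_n^{-1/2}(f_*)$. The vector $\xi=T_n^{-1/2}(f_*)X$ is Gaussian with covariance $\Sigma=U^*e^\Delta U$. Put $Y=U\xi$.

Let $M=\lceil nN^{-1/4}\rceil$. Let $W_L$ be the de la Vall\'ee Poussin kernel whose Fourier coefficients equal $1$ on $[-M,M]$ and $0$ outside $(-2M,2M)$. Let $W_R=z^{n-1}W_L$, and
\[
w_x(y)=M(1+M|x-y|)^{-2}f_*^{-1/2}(y).
\]
With probability tending to one, $\|Y\|_2^2=Q(0)\le2n$, and the following bounds hold for all cells $I,I'$, all arcs $J\subset I'$, $W\in\{W_L,W_R\}$ and all $x$ in a grid of mesh $n^{-C}$:
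\begin{equation}\label{event}
\begin{gathered}
\Big|\int_J|Y|^2-n|J|\Big|\preceq(1+n|J|)^{1/2},\qquad\|1_I\Gamma_JY\|_2\preceq(1+\dist(I,I'))^{-1},\\
\Big|\int_JW(x-\cdot)f_*^{-1/2}Y\Big|\preceq\|1_{I'}w_x\|_2 .
\end{gathered}
\end{equation}
Indeed, a quadratic form $\xi^tA\xi$ deviates from its mean by more than $\hs A\log^2n$ with negligible probability. For fixed $J$ this gives \eqref{event}, by Lemma \ref{trace}, \eqref{Delta} and \eqref{blocks}. A union bound covers the arcs with endpoints in the grid. The remaining pieces $J'$ satisfy $\|1_{J'}Y\|_2^2\le2n\int_{J'}K(x,x)\le n^{-20}$ if the grid is fine enough.

\begin{lem}\label{fine}
Assume \eqref{event}, and let $u\in V$ with $\|u\|_\infty\preceq\tau$. Let $p\in\Pol_n$ have coefficient vector $T_n^{-1}(f_*e^u)X$. For continuous real $b$ and $n/10\le m\le n$,
\begin{align}
L_m'(u)[b]&=m\int b+\Ot(\|b\|_{(1)}),\label{f1}\\
\int b|p|^2f_*e^u&=\int be^{-u}|Y|^2+\Ot(\gamma\|b\|_{(1)})=n\int be^{-u}+\Ot(\sqrt N\|b\|_{(1)}).\label{f2}
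\end{align}
Moreover, for $W\in\{W_L,W_R\}$ and all $x$,
\begin{equation}\label{f3}
|p|^2f_*\preceq n\omega_n^2,\qquad|W*p(x)|\preceq\sqrt M\,(|x|+1/M)^{d_o}.
\end{equation}
\end{lem}

\begin{proof}
Let $\mathcal R$ be the inverse of $Pe^uP$ on the range of $P$, extended by zero. A Neumann series gives $\|\mathcal R\|_\sharp\preceq1$. We have
\[
L_m'(u)[b]=\tr(\mathcal Re^ub)=\tr(PbP)-\tr(\Gamma_{e^u}\Gamma_b\mathcal R).
\]
So \eqref{f1} follows from Lemma \ref{trace} and \eqref{blocks}.

Now let $m=n$, $\zeta=\sqrt{f_*}\,p=\mathcal RY$ and $y=P^\perp(e^{-u}-1)Y$. Then $Pe^u(e^{-u}Y-y)=Y-Pe^uy$, so $\zeta=e^{-u}Y-y+\mathcal Re^uy$. By \eqref{event}, $\max_I\|1_Iy\|_2\preceq\tau$. Hence
\begin{equation}\label{zeta}
\max_I\|1_I(\zeta-e^{-u}Y)\|_2\preceq\tau .
\end{equation}
Since $\|1_IY\|_2\le C\sqrt N$, this gives the first equality in \eqref{f2}. The second follows from \eqref{event}.

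By \eqref{event}, $Y$ has $L_2$-norm $\Ot(1)$ on arcs of length $1/n$. Thus $Y=PY$ and Lemma \ref{kernel} give $|Y|\preceq\sqrt n\,\omega_n$. For the norm $\sup|\cdot|/\omega_n$, the operator $P$ has norm $O(\log n)$. The Neumann series then gives $|\zeta|\preceq\sqrt n\,\omega_n$.

Finally, \eqref{event} and \eqref{zeta} give $|W*p(x)|\preceq\sum_I\|1_Iw_x\|_2$ on the grid. Cut the cells into arcs of length of order $1/M$. The arc around $y$ contributes at most
\[
C\sqrt M(1+M|x-y|)^{-2}(|y|+1/M)^{d_o}\le C\sqrt M(|x|+1/M)^{d_o}(1+M|x-y|)^{-3/2},
\]
which is summable. The bound extends off the grid, because $W*p$ has derivative at most $n^C$.
\end{proof}

\subsection{Completion of the proof}

We have $Q'(u)[b]=-\int b|p|^2f_*e^u$. By Lemma \ref{fine}, and by \eqref{event} applied to $b(1-e^{-u})$,
\[
F'(u)[b]-F'(0)[b]=n\int b(1-e^{-u})+\Ot(\gamma\|b\|_{(1)}).
\]
Since $n\int|b|u^2\preceq N\tau^2\|b\|_{(1)}=\gamma^2\|b\|_{(1)}$, this proves \eqref{lan}.

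Next, $F'(0)[b]=\tr(U^*bU)-\xi^tU^*bU\xi$. By \eqref{omega}, $\hs{PbP}^2\le Cn\|b\|_2^2+C\|b\|_\infty^2$. This is at most $Cn\|b\|_2^2$ for $b\in V$, and it gives $\hs{\Sigma-I_n}\preceq1$. Thus $E_o(F'(0)[b])^2\le Cn\|b\|_2^2+(E_oF'(0)[b])^2$, and $|E_oF'(0)[b]|\preceq\sqrt n\|b\|_2$. So the squared norm of $F'(0)$ on $V$ has expectation $O(nk)$, and Markov's inequality gives the bound in the lemma.

For the limit law, note that $\hs{\Gamma_b}\preceq1$ for $b=H$, $e^\Delta-1$, $H^2$ and $H(e^\Delta-1)$. Also $\tr(PaPbP)=\tr(PabP)-\tr(PaP^\perp bP)$. Lemma \ref{trace} and \eqref{Delta} give
\begin{align*}
E_oF'(0)[H]&=-\tr(PHP(e^\Delta-1)P)=-n\int H\Delta+\Ot(1)=-2nr_kb_n+\Ot(1),\\
\Var_oF'(0)[H]&=(2+o(1))\hs{PHP}^2=(4+o(1))nr_k .
\end{align*}
The quadratic form has operator norm $\Ot(1)=o(\sqrt N)$. Lyapunov's theorem therefore gives the convergence of $Z_n$. \qed

\section{Proof of Lemma \ref{eigen}}\label{appB}

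For $q=\sum q_jz^j\in\Pol_n$ put $\mathcal L(q)=\sum q_jX_{j+1}$. If $f=f_{d,\ty}$ with $(d,\ty)\in\Omega$, then $|\mathcal L(q)|\le n^C\|q\|_f$. We may assume that $\|X\|\le n$.

Suppose that $p\in\Pol_n$ has $\|p\|_2=1$ and $\|p\|_f\le e^{-\Lambda/4}$. We show that $X$ is then almost orthogonal to one of a small number of fixed subspaces. Without changing $|p|$ on the circle, we may assume that $p$ has degree $n-1$ and that all its zeros lie in the closed unit disc.

\medskip\noindent\textbf{Step 1: a localized polynomial.}
Let $K=\lceil\log^4n\rceil$ and $\ell_j=2^{3-j/K}$. For a multiset $Z$ of zeros of $p$, put $p_Z=p/\prod_{w\in Z}(z-w)$. Choose $Z$ to maximize
\[
\|p_Z\|_\infty\prod_{j\le|Z|}\ell_j .
\]
Write $\mu=|Z|$ and $\ell=\ell_\mu$. Dividing out a zero multiplies the supremum norm by at least $1/2$. By Bernstein's inequality it multiplies it by at most $2\pi n$. Maximality therefore gives
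\[
2K-1\le\mu\le CK\log n,\qquad(2\pi n)^{-1}\le\ell\le2.1 .
\]
Let $|p_Z|$ attain its maximum on the circle at $z_0$, and put $q_0=p_Z/p_Z(z_0)$. Comparison with $Z\cup\{w\}$ shows that $q_0$ has no zero in $|z-z_0|<\ell/2$. Comparison with $Z\setminus\{w\}$ shows that $|w-z_0|\le\ell$ for all $w\in Z$. Comparison with $Z$ minus $K$ of its elements then gives, on the circle,
\[
|q_0(z)|\le\min\{1,(4/y)^K\},\qquad y=|z-z_0|/\ell .
\]
Let $K'=\lfloor K/4\rfloor$ and
\[
q=q_0\Big(z+\frac{(z-z_0)^2}{64\ell^2z_0}\Big)^{K'} .
\]
On the circle the second factor has modulus $|1-y^2/64|^{K'}$. Consequently,
\begin{equation}\label{family}
\begin{gathered}
\deg q\le n-K,\qquad\|q\|_\infty=|q(z_0)|=1,\\
q\ne0\text{ on the disc }|z-z_0|\le\ell/4,\qquad|q|\le e^{-cK}\text{ on the circle where }y\ge1/32 .
\end{gathered}
\end{equation}
By \eqref{nik}, applied $\mu$ times, $\|q\|_f\le\exp(C\log^6n-\Lambda/4)\le e^{-\Lambda/5}$.

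\medskip\noindent\textbf{Step 2: a net.}
Consider all triples $(q,z_0,\mu)$ that satisfy \eqref{family}, with $\mu$ in the above range. This family does not depend on the data. On $|z-z_0|\le\ell/8$ we have $|q'/q|\le8n/\ell$, so a branch of $\log q$ is bounded there by $n+\pi$.

Round $z_0$ to a point $z_1$ of a grid of mesh $n^{-3}$ on the circle. Expand $\log q$ in powers of $10(z-z_1)/\ell$, and round the first $C\log n$ coefficients to precision $n^{-C}$. Together with $\mu$ and $z_1$, this divides the family into $\exp(C\log^2n)$ classes. Fix a representative $q_*$ in each class. Then $|q/q_*-1|\le n^{-10}$ on the arc $|z-z_1|\le\ell/30$. On the rest of the circle both $|q|$ and $|q_*|$ are at most $e^{-cK}$.

Let $r=\lceil\log^2n\rceil$ and $g\in\Pol_r$. We have $|q_*|\ge1/2$ on an arc of length $1/n$. Lagrange interpolation on this arc gives $\|g\|_\infty\le n^{Cr}\|q_*g\|_2$. Since $r\log n=o(K)$, it follows that $\|(q-q_*)g\|_2\le2n^{-10}\|q_*g\|_2$. Hence, for the polynomial $q$ of Step 1,
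\[
|\mathcal L(q_*g)|\le n^Ce^{-\Lambda/5}\|g\|_\infty+2n^{-9}\|q_*g\|_2\le n^{-5}\|q_*g\|_2\qquad\text{for all }g\in\Pol_r .
\]

\medskip\noindent\textbf{Step 3: the union bound.}
The last display says that the projection of $X$ on a fixed complex subspace of dimension $r$ has norm at most $n^{-5}$. The real part of this projection has trace $r$, rank at most $2r$ and spectrum in $[0,1]$. So it has at least $r/2$ eigenvalues above $1/4$. Also $T_n(f_o)\ge cn^{-1}I_n$, because $f_o(x)\ge c|x|$. The event therefore has probability at most $n^{-cr}\le\exp(-c\log^3n)$. Summing over the classes completes the proof. \qed

\section{Proof of Lemma \ref{compare}}\label{appC}

We work on the events of \eqref{event} and Lemma \ref{eigen}. For $w>0$ let $\Out[w]$ be the outer function with $|\Out[w]|^2=w$ on the circle and with value $\exp(\frac12\int\log w)$ at zero. Then
\begin{equation}\label{outer}
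\|\Out[w]-1\|_2^2=\int w-2e^{\frac12\int\log w}+1\le\int(w-1-\log w).
\end{equation}
We also use Cauchy's estimate in the following form. If a function is analytic and bounded by $e^{\Ot(1)}$ on $|z|\le1+\epsilon$, its Taylor polynomial of degree $j$ approximates it on the circle within $\epsilon^{-1}e^{\Ot(1)-\epsilon j/2}$.

\subsection{Proof of \eqref{close}}

Write $u=sH+h_\vartheta$. We have $|s|\le1$, and Lemma \ref{cells} on a cell containing zero gives $|s|\preceq\A_1$.

Let $B=\exp\{-(\log^2n)(1_S+i\widetilde{1_S})\}$, where the tilde denotes the conjugate function. Let $q=1+1/\log n$. On $L_q$ the conjugate function operator and the projection $P_{>k}$ onto the frequencies above $k$ have norm $O(\log n)$. Hence $\|1-B\|_q\preceq\nu/k$.

The function $\bar B$ has no positive frequencies, so $P_{>k}(h_\vartheta\bar B)=0$. Therefore
\[
P_{>k}v=P_{>k}(v-u\bar B+sH\bar B).
\]
Off $S$ we have $|v-u\bar B|\le\tau|1-B|$, and on $S$ this function is negligible. Also $\|H\|_q\preceq1/k$. It follows that
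\[
k\|v-\Pi_kv\|_1\le2k\|P_{>k}v\|_q\preceq\tau\nu+|s|\preceq\A_1 .
\]
Now \eqref{Vnorms} gives \eqref{close}.

\subsection{A lower bound for $F(u)-F(\tilde u)$}

Put $u_1=u\vee(-\Lambda)$, $\bar u=u\vee(-R)$, $D=u_1-\tilde u$ and $\bar D=\bar u-\tilde u$. Let
\[
f_1=f_*e^{u_1},\qquad\bar f=f_*e^{\bar u},\qquad\tilde f=f_*e^{\tilde u}.
\]
By Lemma \ref{eigen}, $T_n(f_1)\le T_n(f_*e^u)+e^{-\Lambda}T_n(f_*)\le(1+n^{-1})T_n(f_*e^u)$. As $Q$ is decreasing,
\begin{equation}\label{trunc}
F(u)\ge L_n(u_1)+Q(\bar u)-1 .
\end{equation}
Apply Lemma \ref{cells} to $u$ on $S$, and to $u-\tilde u$ off $S$. With \eqref{close} this gives
\begin{equation}\label{Dnorms}
\|D\|_{(1)}+\|\bar D\|_{(1)}\preceq\A,\qquad\|e^{-\bar D}-1\|_{(1)}\preceq\A_1,\qquad\|e^{-\bar D}\|_\infty\preceq1 .
\end{equation}

\medskip\noindent\textbf{The determinant.}
Let $(\tilde d,\tilde\ty)$ be the parameters of $\tilde u$. For $1/n\le1-\varrho\le1/k$ define
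\[
A_\varrho(z)=(1-\varrho z)^{-\tilde d}\exp\Big(\frac12\sum_{j\le k}\tilde\ty_jz^j\Big),\qquad w_\varrho=\tilde f/|A_\varrho|^2 .
\]
Since $\|h_{\tilde\ty}\|_\infty\le C$, the exponent is $O(\log k)$ on $|z|\le1+1/k$. So $A_\varrho^{\pm1}$ are analytic and bounded by $n^C$ on $|z|\le1+(1-\varrho)/2$. Outside $[-\epsilon_n,\epsilon_n]$, whose contribution is negligible, $w_\varrho=(\varrho+(1-\varrho)^2|1-z|^{-2})^{\tilde d}$. Hence
\begin{equation}\label{wrho}
\int(w_\varrho-1-\log w_\varrho)\le C(1-\varrho).
\end{equation}
Let $m=\lfloor n/8\rfloor$. Take $1-\varrho=n^{-1}\log^3n$, and test $\sigma_m^2(\tilde f)$ on the Taylor polynomial of $A_\varrho(0)/A_\varrho$. By \eqref{wrho}, $E_m(\tilde f)\preceq1/n$.

For any density, $\log\det T_n=\log\det T_m+(n-m)\int\log f+\sum_{j=m}^{n-1}E_j$. The convexity of $L_m$, \eqref{f1} and \eqref{Dnorms} therefore give
\begin{equation}\label{det}
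L_n(u_1)-L_n(\tilde u)\ge n\int D+mE_{2m}(f_1)-\Ot(\A+1).
\end{equation}

\medskip\noindent\textbf{The quadratic form.}
Let $p$ be the polynomial of Lemma \ref{fine} for $\tilde u$, so that $Q(\tilde u)=\|p\|_{\tilde f}^2$. For every $q\in\Pol_n$,
\[
Q(\bar u)\ge2\operatorname{Re}\int\bar qp\tilde f-\|q\|_{\bar f}^2=\int|p|^2\tilde fe^{-\bar D}-\|q-pe^{-\bar D}\|_{\bar f}^2 .
\]
Define the seminorm $\mathsf d(p)=\min_{q\in\Pol_n}\|q-pe^{-\bar D}\|_{\bar f}$. By \eqref{f2} and \eqref{Dnorms},
\begin{equation}\label{quad}
Q(\bar u)-Q(\tilde u)\ge n\int(e^{-\bar u}-e^{-\tilde u})-\mathsf d(p)^2-\Ot(\sqrt N\A_1).
\end{equation}

\medskip\noindent\textbf{Their sum.}
Let $\rho(y)=e^{-y}-1+y$ and $\rho_1(y)=e^{-(y\vee(-R))}-1+(y\vee(-\Lambda))$. Then $\rho_1=\rho$ on $[-R,\infty)$. By the choice of $R$,
\begin{equation}\label{rho}
\rho_1(y)\ge c\{(y^2\wedge1)+(y-1)_+\}\qquad\text{for all }y .
\end{equation}
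The main terms of \eqref{det} and \eqref{quad} add up to $n\int_S\rho_1(u)+n\int(\rho(v)-\rho(\tilde u))$. Since $\rho$ is convex and $\int\tilde u(v-\tilde u)=0$,
\[
n\int(\rho(v)-\rho(\tilde u))\ge n\int(\rho'(\tilde u)-\tilde u)(v-\tilde u)\ge-\Ot(\gamma^2\A_1).
\]
Both $1$ and $\gamma^2\A_1$ are at most $\sqrt N\A_1$. With \eqref{trunc} we arrive at
\begin{equation}\label{master}
F(u)-F(\tilde u)\ge\G-\mathsf d(p)^2-\Ot(\A+\sqrt N\A_1),\qquad\G=n\int_S\rho_1(u)+mE_{2m}(f_1).
\end{equation}
In the next two subsections we prove that
\begin{equation}\label{todo}
\G\succeq N\A_2,\qquad\G\succeq\sqrt N\A,\qquad\mathsf d(p)^2\preceq N^{-1/4}\G+1 .
\end{equation}
By \eqref{Aineq}, all error terms in \eqref{master} are then $\Ot(\G/\gamma)$, and \eqref{gain} follows.

\subsection{The size of $\G$}

Let $I\subset S$. By Lemma \ref{cells}, $\sup_I|u|\preceq k\int_I|u|$. So $|u|\succeq\sup_I|u|$ on a fraction $\succeq1$ of the cell. With \eqref{rho} this proves $\G\succeq N\A_2$. It also accounts for the cells with $a_I\le\sqrt N$ in the second bound of \eqref{todo}, since for them $\sqrt Na_I\le N(a_I\wedge1)^2$.

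If $a_I>\sqrt N$, then $\max_Iu=a_I$. This peak may be too narrow to be seen in $\int\rho_1(u)$, and we use the prediction error instead. Let $\phi$ and $y$ be as in \eqref{excess}, for $f_1$ and $j=2m$. Lemma \ref{eigen} gives $\|\phi\|_\infty\le e^\Lambda$. We have $h_\ty=u+\Ot(1)$ and $\|h_\ty'\|_\infty\le n^C$. So \eqref{nik} gives $|\phi|\le e^{-a_I/5}$ on an arc of length $n^{-C}$ around the peak.

Interpolate $x\mapsto\phi(e^{ix})$ at $r=\lfloor a_I/(C'\log n)\rfloor$ equally spaced points of this arc, with $C'$ large. Let $J_I\subset I$ be an arc of length $\min\{r/(20n),\pi/k\}$ that contains the peak. By the interpolation error formula and Bernstein's inequality, on $J_I$,
\[
|\phi|\le e^{-a_I/5}n^{Cr}+2e^\Lambda\frac{(r/10)^r}{r!}\le e^{-r/2}.
\]
Here we used $\Lambda=o(r)$. Consequently,
\[
\int_{J_I}\{y-1-\log y+(u-1)_+\}\ge\int_{J_I}(r-2-\log f_*)\ge\tfrac12r|J_I| .
\]
Sum over these cells, and use \eqref{excess} and \eqref{rho}. We obtain $\G\succeq\sum a_I(a_I\wedge N)\ge\sqrt N\sum a_I$. This proves the second bound in \eqref{todo}.

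\subsection{The approximation error}

Write $p=p_L+p_C+p_R$, with $p_L=W_L*p$ and $p_R=W_R*p$. The frequencies of $p_C$ lie in $[M,n-1-M]$. We bound $\mathsf d$ on each piece.

\medskip\noindent\textbf{The central piece.}
We need a kernel with exponential decay, and use an infinite-product construction in the manner of \citet{ingham}, cut off at the scale of the circle. Let $\mu=M/(C\log n)$ and $q_j=\lceil30\mu2^{-j}\rceil$. Let $\kappa$, with $\int\kappa=1$, be proportional to
\[
\prod_{j=0}^{\lceil\log_2(\pi\mu)\rceil}\Big(\frac{\sin(q_jx/2)}{q_j\sin(x/2)}\Big)^{2^{j+1}} .
\]
This is a nonnegative trigonometric polynomial of degree at most $M$. Every factor is at most $1$. When $2^j\le\mu|x|<2^{j+1}$, the $j$th factor is at most $(\pi/30)^{\mu|x|}\le e^{-2\mu|x|}$. The product is at least $1/2$ for $|x|\le c/\mu$. Hence $\int\kappa e^{\mu|x|}\le C$.

Let $Z$ be the set of $y$ such that $|\bar D(x)-\bar D(y)|\le\mu|x-y|$ for all $x$. The Hardy--Littlewood maximal inequality gives $|Z^c|\le C\Var(\bar D)/\mu$. Put $\psi=\kappa*(1_Ze^{-\bar D})$. Then $0\le\psi\le Ce^{-\bar D}$, and by \eqref{Dnorms},
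\[
\|\psi-e^{-\bar D}\|_1\le\|e^{-\bar D}\|_\infty\big(|Z^c|+C\Var(\bar D)/\mu\big)\preceq\A/M .
\]
Since $\psi p_C\in\Pol_n$, \eqref{f3} and \eqref{omega} give
\[
\mathsf d(p_C)^2\le C\int|p_C|^2\tilde f\,|\psi-e^{-\bar D}|\preceq\frac nM\A+1\preceq N^{-1/4}\G+1 .
\]

\medskip\noindent\textbf{The boundary pieces.}
The map $q\mapsto z^{n-1}\bar q$ preserves $\mathsf d$ and the modulus, and sends $p_R$ into $\Pol_{2M}$. It is therefore enough to treat $p_L$. We first show that
\begin{equation}\label{twobounds}
n\int\rho(\bar D)\preceq\G,\qquad nE_{3m}(\bar f)\preceq\G .
\end{equation}
Off $S$, the first integral is $\Ot(N\tau\A_1)$ by \eqref{close}. On $S$ we have $\rho(\bar D)\preceq\rho_1(u)+\tau^2$. Both $\tau\A_1$ and $\tau^2\nu$ are at most $\A_2$, which proves the first bound.

For the second, let $S^-$ be the union of the cells with $\inf_Iu<-R$, so that $|S^-|\le\A_2/k$. A constant multiple of the $k$th Fej\'er mean of $1_{S^-}$ dominates $1_{S^-}$. Write this multiple as $\operatorname{Re}g$, where $g\in\Pol_{k+1}$ and $g(0)=C|S^-|$. Then $\|g\|_\infty\le C\log k$ and $|e^{-\Lambda g/2}|^2\bar f\le f_1$. The Taylor polynomial of degree $m$ of $e^{-\Lambda g/2}$ has negligible relative error, by Cauchy's estimate with $\epsilon=1/k$. Multiply it by the minimizer defining $\sigma_{2m}^2(f_1)$. Since $\bar f\ge f_1$, this yields
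\[
E_{3m}(\bar f)\le E_{2m}(f_1)+C\Lambda|S^-|+n^{-1},
\]
and \eqref{twobounds} is proved.

Now take $\varrho=1-1/M$ and $r=p_LA_\varrho$. By \eqref{f3} and $|\tilde d-d_o|\preceq\tau$, we have $\|r\|_\infty^2\preceq M$. Let $r^\circ$ be the Taylor polynomial of $r$ of degree $\lfloor n/2\rfloor$. Cauchy's estimate with $\epsilon=1/(2M)$ shows that $r-r^\circ$ is negligible.

Let $\phi$ be as in \eqref{excess}, for $\bar f$ and $j=3m$, and take $q=r^\circ\phi\in\Pol_n$. Then
\[
\mathsf d(p_L)\le\Big\|q\,\Out[\bar f]-p_L\Out[\tilde f]\,\overline{\Out[e^{-\bar D}]}\Big\|_2 .
\]
We have $\phi\,\Out[\bar f]=\Out[|\phi|^2\bar f]$ and $p_L\Out[\tilde f]=r\,\Out[w_\varrho]$. Three applications of \eqref{outer} give
\begin{align*}
\|q\,\Out[\bar f]-r\|_2^2&\preceq ME_{3m}(\bar f)+1&&\text{by \eqref{excess}},\\
\|r-p_L\Out[\tilde f]\|_2^2&\preceq1&&\text{by \eqref{wrho}},\\
\big\|p_L\Out[\tilde f]\big(1-\overline{\Out[e^{-\bar D}]}\big)\big\|_2^2&\preceq M\int\rho(\bar D)+1&&\text{by \eqref{f3}, \eqref{omega} and \eqref{Dnorms}}.
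\end{align*}
With \eqref{twobounds}, we obtain $\mathsf d(p_L)^2\preceq N^{-1/4}\G+1$. This completes the proof of \eqref{todo} and of Lemma \ref{compare}. \qed

\section{Proof of Lemma \ref{examples}}\label{appD}

In cases (a), (c) and (d) take $\gamma=n^\epsilon$ with $\epsilon$ small. Condition (P1) follows directly from the form of each prior. For (P2), write $g=h_{\ty-\ty'-s\eta}$ and $\mathcal J=k\int(|g|\wedge1)$. By Bernstein's inequality,
\begin{equation}\label{dich}
\mathcal J\ge c\ \text{ if }\|g\|_\infty\ge1,\qquad\|g\|_\infty+\sqrt k\|g\|_2\le C\mathcal J\ \text{ otherwise}.
\end{equation}

(a) In the Sobolev norm of order $\be-\frac12$, a vector with $\|\vartheta\|\le l_0\delta_n$ has norm at most $Cl_0$. The vector $s\eta$ with $|s|\le\gamma^2N^{-1/2}$ has norm $o(1)$. So $\mathcal N_n$ lies in the support when $L$ is large. Subdividing a segment of the support gives
\[
|\log\pi(\ty)-\log\pi(\ty')|\le o(1)\,(1+\sqrt N\|\ty-\ty'\|).
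\]
This implies (P3). The support is bounded, so \eqref{dich} gives $\|\ty-\ty'\|\le C(|s|+\mathcal J)$, which implies (P2).

(b) In the uniform case, $\pi$ is maximal and constant on $\mathcal N_n$. In the other case, $\log\pi(\ty)-\log\pi(\ty')\le\log\pi(0)-\log\pi(\ty')\le C\|\ty'\|^2\le C$, which gives (P2). A shift by $s\eta$ changes $\log\pi$ by $O(|s|\log k)$, which gives (P3).

(c) The coordinate $\ty_0$ contributes $O(1)$ to (P2) and nothing to (P3). Fix an integer $r>\alpha$, and let $\nabla_y$ be the $r$th difference with step $y$. By Parseval's identity,
\[
\sum_{j\ge1}j^\alpha\ty_j^2=c\int_0^\infty\|\nabla_yh_\ty\|_2^2\,y^{-1-\alpha}dy .
\]
For $\ty'\in\mathcal N_n$, the quantity $m_y=\|\nabla_yh_{\ty'}\|_\infty$ is bounded, and
\[
m_y\preceq\gamma^2N^{-1/2}(1\wedge ky)^r+\sum_{j\le k}|\ty_{o,j}|(1\wedge jy)^r .
\]
Also $\|\nabla_yh_\eta\|_1\preceq1\wedge y$. Apply the inequality $x^2-(x+x')^2\le2|x|(|x'|\wedge|x|)$ to $h_\ty=h_{\ty'}+g+sh_\eta$. We get
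\[
\sum_{j\ge1}j^\alpha(\ty_j'^2-\ty_j^2)\le C\int_0^\infty m_y\big(\mathcal J/k+|s|\,\|\nabla_yh_\eta\|_1\big)y^{-1-\alpha}dy .
\]
For any fixed $c$ we have $\sum_{1\le j\le k}|\ty_{o,j}|j^c\preceq1+k^cN^{-1/2}$. The right-hand side is therefore
\[
\Ot(1+\gamma^2k^{\alpha-1}N^{-1/2})\,(\mathcal J+|s|)=o(\sqrt N)\,(\mathcal J+|s|),
\]
because $\gamma^2k^\alpha\le n^{1-c}$. This proves (P2). Taking $g=0$, and exchanging the two points, proves (P3).

(d) Condition (P3) holds as in (b). If $\|g\|_\infty\ge1$, the left-hand side of (P2) is at most $C\|\ty'\|_{\ell_1}\le C(1+\sqrt k\delta_n)$, which is $o(\sqrt N)$ when $\be>3/4$. Otherwise it is at most $C(|s|\log k+\sqrt k\|g\|_2)$. In both cases (P2) follows from \eqref{dich}. \qed

\end{document}
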